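\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Time reversal and almost-sure limit theorems\\ for dynamical systems}
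\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a distributional limit theorem for Birkhoff sums entails its almost-sure version with logarithmic weights. For any probability preserving map and any measurable observable, we show that the almost-sure limit theorem is invariant under time reversal, and is equivalent to the quenched limit theorem in logarithmic mean. The classical theorem then implies the almost-sure one for all strongly mixing stationary sequences, with no mixing rate and no moment condition. The same holds for H\"older observables of hyperbolic SRB measures, and in the spectral setting with no continuity assumption. In general the implication is false. We also prove that a classical limit theorem for a first return map is equivalent to the one for the original map, with no assumption on return times or on maxima.
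\end{abstract}

\tableofcontents

\section{Introduction}

If $S_n$ is a random walk with centered steps of variance one, then almost surely
\begin{equation}
\frac1{\log N}\sum_{k=1}^N\frac1k\,\delta_{S_k/\sqrt k}\longrightarrow\mathcal N(0,1)
\end{equation}
in the weak topology \cite{Br,Sc,LP}. Thus one trajectory, read on a logarithmic time scale, determines the limit law. For independent variables, limit theorems have such counterparts under very mild conditions \cite{BD,BC}. For dependent variables, the usual proofs need a quantitative form of independence. In the case of strongly mixing sequences with finite variance, Peligrad and Shao \cite{PS} passed from the central limit theorem to its almost-sure version when $\alpha(n)=O((\log n)^{-\gamma})$ for some $\gamma>0$. The weakest rate we know of is Gonchigdanzan's $\alpha(n)=O((\log\log n)^{-1-\gamma})$ \cite{Gon}.

For dynamical systems, Chazottes and Gou\"ezel \cite{CG} put forward the principle that a proof of a classical limit theorem should always be accompanied by an almost-sure version. They confirmed it for proofs based on spectral perturbation, on martingales and on inducing. Our aim is to see how far the principle holds when one is given only the classical \emph{theorem}, and not a proof of it. Without any assumption it fails, even for a bounded observable of a Bernoulli shift satisfying the invariance principle (Theorem~\ref{thm:counter}). On the positive side, we obtain the following results.

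\begin{itemize}
\item \textbf{Conditioning and martingales.} In every system, the almost-sure limit theorem is \emph{equivalent} to the convergence in logarithmic mean of the conditional laws given the past (Theorem~\ref{thm:main}). In particular, every quenched limit theorem gives an almost-sure one.

\item \textbf{Mixing and hyperbolicity.} For a strongly mixing stationary sequence, any classical limit theorem implies its almost-sure version, with no rate and no moment (Theorem~\ref{thm:mixing}). The same holds whenever the Hopf argument applies (Theorem~\ref{thm:hopf}).

\item \textbf{Spectral methods.} The spectral theorem of \cite{CG} assumes a compact embedding, a uniform Lasota--Yorke inequality and H\"older continuity of the perturbed operators. Theorem~\ref{thm:spectral} contains it when the measure is invariant. It also applies to operators that are merely power bounded, with no compactness and no continuity (Corollary~\ref{cor:spectral}).

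\item \textbf{Induction.} The authors of \cite{CG} tried to lift classical limit theorems from a first return map with no condition on the return time, and succeeded under a tightness condition on the maxima of the sums. We remove this condition and prove the converse as well (Theorem~\ref{thm:induce}).
\end{itemize}

The first three items have a common source. After a slight smoothing, the logarithmic averages along the forward and the backward orbit of a point are asymptotically equal, with an error that is bounded in terms of time alone. No mixing is used for this: the tools are the boundedness of the ergodic Hilbert transform and an almost orthogonality argument, both in the spirit of Cotlar \cite{Co}. The averages therefore depend, asymptotically, only on the past and also only on the future. A qualitative independence assumption then forces them to be deterministic.

The precise statements are collected in Section~\ref{sec:results}. Theorem numbers in \cite{CG} refer to the arXiv version.

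\section{Statement of main results}\label{sec:results}

\subsection{Notions of convergence}

Let $T$ preserve a probability measure $m$ on $(X,\cB)$, and let $f:X\to\R$ be measurable. We write $\E$ for the integral against $m$, and $S_n=S_nf=\sum_{j=0}^{n-1}f\circ T^j$. Unless otherwise stated, $T$ is invertible. This is no restriction, since one may pass to the natural extension. We set $S_{-n}=-S_n\circ T^{-n}$, so that $S_{n+k}=S_n+S_k\circ T^n$ for all $n,k\in\Z$. The \emph{past} and the \emph{future} are
\[
\cP=\sigma(f\circ T^n:n<0),\qquad \cF=\sigma(f\circ T^n:n\ge0).
\]

Throughout, $B_n=B(n)$ is a \emph{renormalizing sequence}: $B(x)=x^dL(x)$, where $d>0$ and $L$ is positive, continuous and slowly varying. Fix $0<\delta<\min(d,1)$. By Potter's bounds and the uniform convergence theorem \cite{BGT},
\begin{equation}\label{eq:potter}
B_j/B_k\le C(j/k)^\delta\quad(1\le j\le k),\qquad B_{k+j}/B_k\to1\quad\text{as }j/k\to0 .
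\end{equation}
Given real constants $A_n$, we put $Z_n=(S_n-A_n)/B_n$.

\begin{defn}
The sequence $Z_n$ satisfies an \emph{almost-sure limit theorem} towards $\cW$ if, for almost every $x$, the measures $\frac1{\log N}\sum_{k=1}^N\frac1k\delta_{Z_k(x)}$ converge weakly to the law of $\cW$.
\end{defn}

\begin{defn}
The centering $(A_n)$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\begin{gathered}
|A_j-jA_k/k|\le C(j/k)^\delta B_k\quad(1\le j\le k),\\
A_{k+j}-A_k-A_j=o(B_k)\quad\text{as }j/k\to0 .
\end{gathered}
\end{equation}
\end{defn}

The centering $A_n=0$ used in \cite{CG} is admissible, and so is any linear one. Admissibility is automatic when $Z_n$ converges in law (Lemma~\ref{lem:adm}).

\subsection{Time reversal and conditioning}

The \emph{reversed system} is $(T^{-1},f\circ T^{-1})$. Its normalized sums are $Z_n\circ T^{-n}$.

\begin{thm}\label{thm:main}
Let $(A_n)$ be admissible, and let $\cA\subset\cB$ be a $\sigma$-algebra containing $\cP$. The following are equivalent.
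\begin{enumerate}
\item $Z_n$ satisfies an almost-sure limit theorem towards $\cW$.
\item $Z_n\circ T^{-n}$ satisfies an almost-sure limit theorem towards $\cW$.
\item For every bounded continuous $g$, almost surely,
\[
\frac1{\log N}\sum_{k=1}^N\frac1k\,\E\bigl(g(Z_k)\mid\cA\bigr)\to\E g(\cW).
\]
\end{enumerate}
\end{thm}

The third condition holds in particular when the limit theorem is \emph{quenched}, that is, when $\E(g(Z_k)\mid\cA)\to\E g(\cW)$ almost surely for all such $g$.

\begin{cor}\label{cor:transfer}
Let $T$ be a possibly non-invertible probability preserving map with transfer operator $\cL$, and let $(A_n)$ be admissible. Then $Z_n$ satisfies an almost-sure limit theorem towards $\cW$ if and only if, for every bounded continuous $g$,
\[
\frac1{\log N}\sum_{k=1}^N\frac1k\,\cL^k\bigl(g(Z_k)\bigr)\to\E g(\cW)\quad\text{almost everywhere.}
\]
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} to the reversed natural extension, taking for $\cA$ the lift of $\cB$. For bounded functions $u$ on $X$ one has $\E(u\circ T^{-k}\mid\cA)=\cL^ku$.
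\end{proof}

\subsection{Mixing arguments}

Following Rosenblatt \cite{Ro}, the process $(f\circ T^n)$ is \emph{uniformly ergodic} if
\[
\bar\alpha(Q)=\sup_{E\in\cP,\,F\in\cF}\Bigl|\frac1Q\sum_{q=1}^Qm(E\cap T^{-q}F)-m(E)m(F)\Bigr|
\]
tends to $0$ as $Q\to\infty$. Every strongly mixing ($\alpha$-mixing) process is uniformly ergodic.

\begin{thm}\label{thm:mixing}
Assume that $(f\circ T^n)$ is uniformly ergodic. If $Z_n$ converges in law to $\cW$, then it satisfies an almost-sure limit theorem towards $\cW$.
\end{thm}

For strongly mixing sequences, the form of $B_n$ is not a real restriction. By a theorem of Ibragimov \cite[Theorem 18.1.1]{IL}, it is forced as soon as $B_n\to\infty$ and the limit is nondegenerate.

A regular observable of a hyperbolic map need not generate a strongly mixing process, so we give a geometric variant. Write
\begin{align*}
x\sim_sy&\quad\text{if}\quad S_n(x)-S_n(y)=o(B_n)\ \text{as }n\to+\infty,\\
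x\sim_uy&\quad\text{if}\quad S_{-n}(x)-S_{-n}(y)=o(B_n)\ \text{as }n\to+\infty .
\end{align*}

\begin{defn}
The observable $f$ has the \emph{Hopf property} if every set $X_0$ of full measure contains a point $x_0$ and a set $X_1$ of positive measure with the following property. Each point of $X_1$ is joined to $x_0$ by a finite chain of points of $X_0$, consecutive points being related by $\sim_s$ or $\sim_u$.
\end{defn}

\begin{thm}\label{thm:hopf}
Assume that $T$ is ergodic and that $f$ has the Hopf property. If $Z_n$ converges in law to $\cW$, then it satisfies an almost-sure limit theorem towards $\cW$.
\end{thm}

\begin{rmq}
The proofs of these two theorems only use that $(A_n)$ is admissible and that the laws of $Z_k$ converge to $\cW$ in logarithmic mean. The latter condition is necessary, by dominated convergence. In both settings, for admissible centerings, it is therefore necessary and sufficient, as in the result of Berkes and Dehling \cite{BD} for independent variables.
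\end{rmq}

\subsection{Spectral arguments}

For complex functions, put $\Cov(u,v)=\E(uv)-\E u\,\E v$. We consider two conditions, in which $\gamma>0$ may be arbitrarily small.

\begin{enumerate}
\item[(S1)] There is $\epsilon_0>0$ such that, for $Q\ge2$, $n,p,a\ge0$ and $|s|,|t|\le\epsilon_0$,
\[
\Bigl|\frac1Q\sum_{q=1}^Q\Cov\bigl(e^{isS_p},e^{itS_n}\circ T^{p+a+q}\bigr)\Bigr|\le C(\log Q)^{-\gamma}.
\]
\item[(S2)] For $Q\ge2$, $n,p\ge Q$ and $|s|,|t|\le1/Q$,
\[
\bigl|\Cov\bigl(e^{isS_p},e^{itS_n}\circ T^p\bigr)\bigr|\le C(\log Q)^{-\gamma}.
\]
\end{enumerate}

\begin{thm}\label{thm:spectral}
Assume \textup{(S1)} or \textup{(S2)}. If $Z_n$ converges in law to $\cW$, then it satisfies an almost-sure limit theorem towards $\cW$.
\end{thm}

Under the assumptions of \cite[Theorem 2.11]{CG}, Lemma 6.2 of that paper bounds the covariance in (S2) by $O(Q^{-\beta})$ for some $\beta>0$. Hence Theorem~\ref{thm:spectral} contains that theorem when $m$ is invariant. Non-invariant reference measures, which \cite{CG} also allows, are not treated here. Condition (S1) gives the following statement.

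\begin{cor}\label{cor:spectral}
Let $\cL_t$, $|t|\le\epsilon_0$, be operators on a complex Banach space, let $\alpha_0$ be a vector and let $\ell_0$ be a continuous linear form. Assume that:
\begin{enumerate}
\item $\E\bigl(e^{isS_p}\cdot e^{itS_n}\circ T^{p+q}\bigr)=\langle\ell_0,\cL_t^n\cL_0^q\cL_s^p\alpha_0\rangle$ for $n,p,q\ge0$ and $|s|,|t|\le\epsilon_0$;
\item $\sup_{t,n}\norm{\cL_t^n}<\infty$;
\item $1$ is an isolated, algebraically simple eigenvalue of $\cL_0$, with $\cL_0\alpha_0=\alpha_0$ and $\ell_0\circ\cL_0=\ell_0$.
\end{enumerate}
If $Z_n$ converges in law, then it satisfies the corresponding almost-sure limit theorem.
\end{cor}

The first assumption is the usual identity for $\cL_tu=\cL_0(e^{itf}u)$. Assumptions of this kind, free of continuity in $t$, come from Gou\"ezel \cite{Go2}, who derives an almost sure invariance principle from them when $\cL_0$ has a spectral gap and $f\in L^p$ with $p>2$. Here $f$ is only measurable and the limit is arbitrary.

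\subsection{A counterexample}

\begin{thm}\label{thm:counter}
Let $T$ be an ergodic automorphism of a nonatomic standard probability space. There is a bounded function $h$ of zero mean such that
\[
\Bigl\|\max_{k\le n}|S_kh|\Bigr\|_2=o(\sqrt n),
\]
while the measures $\frac1{\log N}\sum_{k\le N}\frac1k\delta_{S_kh(x)/\sqrt k}$ fail to be tight for almost every $x$.
\end{thm}

Take for $f$ the zeroth coordinate of the fair Bernoulli shift on $\{-1,1\}^\Z$. Then $f+h$ is bounded, its sums have variance $\sim n$, and it satisfies the weak invariance principle. It satisfies no almost-sure limit theorem with $B_n=\sqrt n$, since otherwise the measures above would be tight. In the opposite direction, Lesigne \cite{Le} showed that every aperiodic system carries a function satisfying the almost-sure central limit theorem.

\subsection{Induction arguments}

In this paragraph $T$ need not be invertible. Let $m(Y)>0$ and $m_Y=m|_Y/m(Y)$. Let $\varphi$ be the first return time to $Y$, let $T_Y=T^\varphi$ and $f_Y=S_\varphi f$, and write $S_n^Y$ for the Birkhoff sums of $f_Y$ under $T_Y$.

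\begin{thm}\label{thm:induce}
Let $T$ be ergodic and $f$ measurable. Then $S_n/B(n)$ converges in law to $\cW$ under $m$ if and only if $S_n^Y/B(n/m(Y))$ converges in law to $\cW$ under $m_Y$.
\end{thm}

The passage from $Y$ to $X$ is \cite[Theorem 2.12]{CG} when $f$ is integrable and $\max_{k\le n}|S_k^Y|/B_n$ is tight. Other versions control the fluctuations of the return times, or trade one condition against the other. See \cite{MT}, \cite[Theorem A.1]{Go1}, which also allows centering constants, and \cite[Proposition 11.2]{NST} for a recent use.

\subsection{Applications}

\subsubsection{Projective conditions}

\begin{prop}
Let $T$ be ergodic and $f\in L^2$. Then $S_n/\sqrt n$ satisfies an almost-sure limit theorem towards a centered, possibly degenerate, Gaussian law in each of the following cases.
\begin{enumerate}
\item $f$ is measurable for a $\sigma$-algebra $\cA\subset T^{-1}\cA$, and $\sum n^{-3/2}\norm{\E(S_n\mid\cA)}_2<\infty$.
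\item $T$ is an endomorphism with transfer operator $\cL$, and $\sum n^{-3/2}\norm{\sum_{k=1}^n\cL^kf}_2<\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
The first case is the Maxwell--Woodroofe condition, under which the central limit theorem is quenched with respect to $\cA$ \cite{CM}. The second is the same condition for the reversed natural extension. Apply Theorem~\ref{thm:main}.
\end{proof}

The reverse martingale differences behind \cite[Theorem 2.16]{CG} correspond to $\cL f=0$. Other quenched theorems, such as that of \cite{DMP}, can be used in the same way.

\subsubsection{Hyperbolic SRB measures}

\begin{prop}
Let $m$ be an ergodic hyperbolic SRB measure of a $C^2$ diffeomorphism of a compact manifold, and let $f$ be H\"older continuous. If $Z_n$ converges in law, then it satisfies the corresponding almost-sure limit theorem.
\end{prop}

\begin{proof}
Orbits on a common stable (resp.\ unstable) manifold approach each other exponentially fast in forward (resp.\ backward) time. Such points are therefore related by $\sim_s$ (resp.\ $\sim_u$).

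We use two standard facts \cite{BP,LY}. First, there is a set $\Lambda$ of positive measure such that $W^s_{\rm loc}(x)$ meets $W^u_{\rm loc}(y)$ transversally for all $x,y\in\Lambda$, with absolutely continuous stable holonomies. Second, the conditional measures of $m$ on unstable manifolds are equivalent to leaf volume.

Given $X_0$ of full measure, choose $x_0\in\Lambda\cap X_0$ such that $X_0$ has full volume in $W^u_{\rm loc}(x_0)$. For almost every $x\in\Lambda$, the intersection point of $W^s_{\rm loc}(x)$ and $W^u_{\rm loc}(x_0)$ lies in $X_0$. This is the Hopf property, and Theorem~\ref{thm:hopf} applies.
\end{proof}

\subsubsection{Gibbs--Markov maps}

Let $T$ be an ergodic Gibbs--Markov map as in \cite[Definition 2.7]{CG}, with partition $\alpha$ and expansion constant $\lambda>1$. Let $Df(a)$ be the Lipschitz constant of $f$ on $a\in\alpha$. Theorem 2.10 of \cite{CG} requires $\sum m(a)Df(a)<\infty$ and a limit of index $p\in(1,2]$.

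\begin{prop}
If $\sum_{a\in\alpha}m(a)\log^+Df(a)<\infty$ and $Z_n$ converges in law, then it satisfies the corresponding almost-sure limit theorem.
\end{prop}

\begin{proof}
A point of the natural extension is a pair $(x,\xi)$, where $\xi=(a_{-j})_{j\ge1}$ is a backward itinerary. By bounded distortion, the invariant measure above a fixed $a\in\alpha$ is equivalent to a product measure in $(x,\xi)$. Clearly $(x,\xi)\sim_s(x,\xi')$. By Borel--Cantelli, $\sum_j\lambda^{-j}Df(a_{-j})<\infty$ for almost every $\xi$, and then $(x,\xi)\sim_u(x',\xi)$ for $x,x'\in a$. Fubini's theorem gives the Hopf property.
\end{proof}

\bigskip

Section~\ref{sec:induce}, which is independent of the later ones, proves Theorem~\ref{thm:induce}. Section~\ref{sec:general} compares forward and backward averages and proves Theorem~\ref{thm:main}. This comparison is applied to mixing arguments in Section~\ref{sec:mixing} and to spectral arguments in Section~\ref{sec:spectral}. The counterexample is built in Section~\ref{sec:counter}.

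\section{Inducing without maximal inequalities}\label{sec:induce}

Maxima are normally used to compare the sums at two nearby random times. When the orbit is at a typical point at both times, one can instead compare both sums with the sum at a third time.

\begin{lem}\label{lem:anscombe}
Assume that $S_n/B_n$ is tight. Let $\mu$ be a probability measure on $X$, and let $a_n,b_n:X\to\N$ be measurable, with $(a_n-b_n)/n\to0$ in $\mu$-probability. Assume that one finite measure $\lambda\ll m$ dominates the images of $\mu$ under all the maps $x\mapsto T^{a_n(x)}x$ and $x\mapsto T^{b_n(x)}x$. Then $(S_{a_n}-S_{b_n})/B_n\to0$ in $\mu$-probability.
\end{lem}

\begin{proof}
Fix $\epsilon>0$ and $\eta\in(0,1)$, and put $\ell=\lfloor\eta n\rfloor$. Let $D_n$ be the set of $x$ such that $|S_j(x)|>\epsilon B_n$ for at least $\ell/3$ indices $0\le j<\ell$. By Markov's inequality and \eqref{eq:potter}, when $\ell\ge1$,
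\[
m(D_n)\le3\sup_{j\ge1}m\bigl(|S_j|/B_j>\epsilon\eta^{-\delta}/C\bigr).
\]
Thus $m(D_n)$, and hence $\lambda(D_n)$, tends to $0$ with $\eta$, uniformly in these $n$.

Suppose that $T^ax\notin D_n$, $T^bx\notin D_n$ and $|a-b|\le\ell/3$. The intervals $[a,a+\ell)$ and $[b,b+\ell)$ share at least $2\ell/3$ integers. One of them, say $j$, satisfies both $|S_j(x)-S_a(x)|\le\epsilon B_n$ and $|S_j(x)-S_b(x)|\le\epsilon B_n$. Consequently
\[
\mu\bigl(|S_{a_n}-S_{b_n}|>2\epsilon B_n\bigr)\le2\lambda(D_n)+\mu\bigl(|a_n-b_n|>\ell/3\bigr).
\]
Let $n\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:induce}]
Put $k_n=\lfloor nm(Y)\rfloor$. We claim that, if either of the two sequences in the theorem is tight, then
\begin{equation}\label{eq:induce}
(S_n-S^Y_{k_n})/B_n\to0\quad\text{in $m_Y$-probability.}
\end{equation}

Suppose that $S_n/B_n$ is tight. Apply the lemma with $\mu=m_Y$, $a_n=n$ and $b_n=\sum_{j<k_n}\varphi\circ T_Y^j$. The theorems of Kac and Birkhoff give $b_n/n\to1$ almost surely. Since $T^{b_n}=T_Y^{k_n}$ preserves $m_Y$, we may take $\lambda=m/m(Y)$. As $S_{b_n}=S^Y_{k_n}$, this proves \eqref{eq:induce}.

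Suppose now that the induced sequence is tight. Let $e(x)\ge0$ be the first entrance time to $Y$, and let $\pi(x)=T^{e(x)}x$. For $y\in Y$, let $b_n(y)$ count the visits to $Y$ at times $0,\dots,n-1$. Then $b_n/n\to m(Y)$ almost surely, and
\[
T_Y^{b_n}=\pi\circ T^n,\qquad S^Y_{b_n}=S_n+(S_ef)\circ T^n .
\]
The last term is tight, hence $o(B_n)$ in probability. The measure $\lambda=\pi_*m/m(Y)$ is absolutely continuous with respect to $m_Y$, and dominates both $m_Y$ and $(\pi\circ T^n)_*m_Y$. The lemma, applied to $(T_Y,f_Y)$ with $\mu=m_Y$ and $a_n=k_n$, again gives \eqref{eq:induce}.

The $k_n$ take every positive integer value, and $B(k_n/m(Y))\sim B_n$. So the induced limit theorem is equivalent to the convergence of $S_n/B_n$ under $m_Y$. We conclude with Eagleson's theorem \cite{Ea,Zw}: in an ergodic system, if $B_n\to\infty$ and $S_n/B_n$ converges in law under one probability measure absolutely continuous with respect to $m$, then it converges to the same limit under all of them.
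\end{proof}

\section{General results on forward and backward averages}\label{sec:general}

\subsection{Centering constants}

The first bound in the next proof is the classical stability argument for almost additive functions.

\begin{lem}\label{lem:adm}
If $Z_n$ converges in law, then $(A_n)$ is admissible.
\end{lem}

\begin{proof}
For $j,k\ge1$,
\begin{equation}\label{eq:defect}
A_{j+k}-A_j-A_k=B_jZ_j+B_kZ_k\circ T^j-B_{j+k}Z_{j+k}.
\end{equation}
By tightness, this constant is $O(B_{j+k})$. Fix $k$, and put $\Delta_j=A_j-jA_k/k$, so that $\Delta_k=0$. We get
\[
|\Delta_j|\le\tfrac12|\Delta_{2j}|+CB_{2j}\quad(j\le k/2),\qquad|\Delta_j|\le|\Delta_{k-j}|+CB_k\quad(j<k).
\]
Hence $M=\max_{j\le k}|\Delta_j|$ satisfies $M\le M/2+CB_k$. If $2^rj\le k<2^{r+1}j$, iterating the first inequality gives
\[
|\Delta_j|\le2^{-r}M+C\sum_{l=1}^r2^{-l}(2^lj/k)^\delta B_k\le C(j/k)^\delta B_k .
\]

Finally, suppose that $(A_{j+k}-A_j-A_k)/B_k\to c$ along a sequence with $j/k\to0$. By \eqref{eq:defect} and \eqref{eq:potter}, the limit $\cW$ of $Z_n$ has the same law as $\cW-c$. So $c=0$.
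\end{proof}

From now on $(A_n)$ is admissible.

\subsection{Smoothed averages}

Let $\LL_N$ be the probability measure on $\{1,\dots,N\}$ with weights proportional to $1/k$. We write $\LL_N[\,\cdot\,]$ for the corresponding average, and set $\nu_N=\LL_N[\delta_{Z_k}]$. An almost-sure limit theorem means that $\nu_N\to\cW$ almost surely.

For large $N$, put
\[
\omega=\omega_N=\bigl\lceil\exp\sqrt{\log N}\bigr\rceil,\qquad
\Omega_N=\{(j,k):\omega\le j\le N,\ \omega j\le k\le\omega^2j\}.
\]
Let $\DD_N$ be the probability measure on $\Omega_N$ with weights $1/(c_Njk)$. The normalizing constant satisfies $c_N\sim\log N\log\omega$. For fixed $k$, the set $J_k=\{j:(j,k)\in\Omega_N\}$ is an interval, $\min J_k\ge\max(\omega,k/\omega^2)$, and $\sum_{j\in J_k}1/j\le C\log\omega$. We use three facts, in which distances are in total variation.
\begin{enumerate}
\item[(D1)] Both marginals of $\DD_N$ are at distance $o(1)$ from $\LL_N$.
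\item[(D2)] The map $(j,k)\mapsto(j,k+j)$ moves $\DD_N$ by $O(1/\omega)$.
\item[(D3)] For $q\ge0$, the map $(j,k)\mapsto(j+q,k)$ moves $\DD_N$ by $O(q/\omega)$.
\end{enumerate}
For (D1), both marginals give weight $(1+o(1))/(n\log N)$ to every $n\in[\omega^3,N]$. For (D2) and (D3), shifting the sequence $(1/n)_{a\le n\le b}$ by $q$ changes it by at most $2q/a$ in $\ell^1$.

Let $\cT$ be a countable set of real functions $g(y)=\int e^{ity}\hat g(t)\dd t$, with $\hat g\in C_c^\infty(\R)$, that is dense in $C_0(\R)$. Weak convergence to a probability measure can be tested on $\cT$. Each $g\in\cT$ is bounded and Lipschitz, and $\sup_y|g(\lambda y)-g(y)|\to0$ as $\lambda\to1$. We also use the even Lipschitz function
\[
\rho(y)=\frac12\int_{-1}^1(1-e^{ity})\dd t\asymp\min(1,y^2),\qquad0\le\rho\le2 .
\]

For $j\in\Z$, let $S_{j,k}=S_j-jA_k/k$. These are the Birkhoff sums of $f-A_k/k$. By \eqref{eq:adm},
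\begin{equation}\label{eq:Sjk}
S_{j,k}=B_jZ_j+O\bigl((j/k)^\delta B_k\bigr)\qquad(1\le j\le k).
\end{equation}
For $g\in\cT$, define
\begin{align*}
G_N^+&=\DD_N\bigl[g(Z_k)\circ T^j\bigr],&G_N^-&=\DD_N\bigl[g(Z_k)\circ T^{-j-k}\bigr],\\
H_N^+&=\DD_N\bigl[\rho(S_{j,k}/B_k)\bigr],&H_N^-&=\DD_N\bigl[\rho(S_{-j,k}/B_k)\bigr].
\end{align*}
The function $G_N^+$ is a version of $\nu_N(g)$ in which the starting point has been moved, and $H_N^+$ measures the cost of moving it. The letter $V$ will stand for $H$ or for one of the $G$'s. The functions $V_N^\pm$ are bounded uniformly in $N$. Moreover $V_N^+$ is $\cF$-measurable, $V_N^-$ is $\cP$-measurable, and passing to the reversed system exchanges them. Constants may depend on $g$.

The next estimate is the main one. It uses nothing about the system except the invariance of $m$.

\begin{prop}\label{prop:sym}
We have $\norm{V_N^+-V_N^-}_2\le C(\log N)^{-1/4}$.
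\end{prop}

\begin{proof}
We begin with $H$. The operator $Uv=e^{itS_{1,k}/B_k}\,v\circ T$ is unitary on $L^2$, and $U^j1=e^{itS_{j,k}/B_k}$ for all $j\in\Z$. The sums $\sum_{j\in J}\sin(j\theta)/j$ are bounded uniformly in $\theta$ and in the interval $J$ of positive integers. By the spectral theorem,
\begin{equation}\label{eq:hilbert}
\Bigl\|\sum_{j\in J}\frac{e^{itS_{j,k}/B_k}-e^{itS_{-j,k}/B_k}}j\Bigr\|_2\le C
\end{equation}
with an absolute constant. Take $J=J_k$, integrate over $|t|\le1$ and sum over $k\le\omega^2N$. This gives
\[
\norm{H_N^+-H_N^-}_2\le C\log N/c_N\le C(\log N)^{-1/2}.
\]

For $G$, let now $Uv=v\circ T$ and $u_k=g(Z_k)$. Then
\[
G_N^+-G_N^-=\frac1{c_N}\sum_k\frac1kP_k(U)u_k,\qquad P_k(z)=\sum_{j\in J_k}\frac{z^j-z^{-j-k}}j .
\]
For $z=e^{i\theta}$ with $|\theta|\le\pi$, we have
\[
|P_k(z)|\le C\min(1,k|\theta|)\log\omega,\qquad|P_k(z)|\le\frac{C\omega^2}{k|\theta|}.
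\]
The first bound holds term by term, since $j\le k$. The second follows from Abel summation, since $\min J_k\ge k/\omega^2$. For $k\le l$, the spectral theorem therefore gives
\[
|\langle P_k(U)u_k,P_l(U)u_l\rangle|\le\norm g_\infty^2\sup_{|z|=1}|P_k(z)P_l(z)|\le C(\log\omega)^2\min(1,\omega^2k/l).
\]
Since $\sum_{l\ge k}l^{-1}\min(1,\omega^2k/l)\le C\log\omega$, we obtain
\[
\norm{G_N^+-G_N^-}_2^2\le C(\log\omega)^3\log N/c_N^2\le C(\log N)^{-1/2}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:path}
Let $R>0$ and $q\ge0$. The following bounds hold everywhere on $X$, with terms $o(1)$ that do not depend on the point:
\begin{align}
|G_N^+-\nu_N(g)|&\le C(H_N^+)^{1/2}+o(1),\label{eq:a}\\
H_N^+&\le2\nu_N\{|y|>R\}+o(1),\label{eq:b}\\
|V_N^+\circ T^q-V_N^+|&\le C(q+|S_q|)\,\omega^{-\delta}.\label{eq:c}
\end{align}
\end{lem}

\begin{proof}
On $\Omega_N$ we have $j/k\le1/\omega$. By \eqref{eq:adm}, uniformly on this set,
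\[
Z_k\circ T^j+\frac{S_{j,k}}{B_k}=\frac{S_{k+j}-A_k-jA_k/k}{B_k}=\frac{B_{k+j}}{B_k}Z_{k+j}+o(1).
\]
Hence $|g(Z_k\circ T^j)-g(Z_{k+j})|\le C\rho(S_{j,k}/B_k)^{1/2}+o(1)$. Averaging, and using Jensen's inequality, (D2) and (D1), we get \eqref{eq:a}.

By \eqref{eq:Sjk} and \eqref{eq:potter}, $\rho(S_{j,k}/B_k)=o(1)$ whenever $|Z_j|\le R$. With (D1), this gives \eqref{eq:b}.

For $G$, the bound \eqref{eq:c} follows from (D3). For $H$, use in addition that $S_{j,k}\circ T^q=S_{j+q,k}-S_{q,k}$. The case $j=1$ of \eqref{eq:adm} and \eqref{eq:potter} gives $|S_{q,k}|/B_k\le C(q+|S_q|)k^{-\delta}$, as required.
\end{proof}

Fix $\kappa\ge5$ and let $N_r=\lceil\exp(r^\kappa)\rceil$. Since $\log N_{r+1}\sim\log N_r$, the distance between $\LL_N$ and $\LL_{N_r}$ tends to $0$ for $N_r\le N\le N_{r+1}$. As usual, it thus suffices to prove convergence of $\nu_N$ along $N_r$. Proposition~\ref{prop:sym} and \eqref{eq:c} imply that, for each $q\ge0$,
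\begin{equation}\label{eq:summable}
\sum_r\bigl|V_{N_r}^+\circ T^q-V_{N_r}^-\bigr|<\infty\quad\text{almost surely.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first condition implies the third by conditional dominated convergence.

Assume the third. Take conditional expectations in \eqref{eq:b}, bound the indicator by a continuous cutoff, and let $R\to\infty$. This shows that $\E(H_N^+\mid\cA)\to0$ almost surely. By \eqref{eq:a} and Jensen's inequality, $\E(G_N^+\mid\cA)\to\E g(\cW)$ almost surely. Since $V_N^-$ is $\cA$-measurable,
\[
\norm{\E(V_N^+\mid\cA)-V_N^-}_2\le\norm{V_N^+-V_N^-}_2 ,
\]
and the right side is summable along $N_r$. Hence, almost surely, $H_{N_r}^\pm\to0$ and $G_{N_r}^\pm\to\E g(\cW)$ for all $g\in\cT$. Now \eqref{eq:a} gives the first condition, and \eqref{eq:a} for the reversed system gives the second.

In particular the first condition implies the second. Applied to the reversed system, this yields the converse.
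\end{proof}

The remaining almost-sure theorems will be deduced from the following criterion.

\begin{lem}\label{lem:crit}
Assume that the laws of $Z_k$ converge to $\cW$ in logarithmic mean. Then $\E H_N^+\to0$. If moreover
\begin{equation}\label{eq:crit}
V_{N_r}^+-\E V_{N_r}^+\to0\quad\text{almost surely}
\end{equation}
for $V=H$ and for every $V=G$, then $Z_n$ satisfies an almost-sure limit theorem towards $\cW$.
\end{lem}

\begin{proof}
Integrating \eqref{eq:b} and \eqref{eq:a} gives $\E H_N^+\to0$ and $\E G_N^+\to\E g(\cW)$. By \eqref{eq:crit}, the same limits hold almost surely along $N_r$. Apply \eqref{eq:a} once more.
\end{proof}

\section{Almost-sure limit theorems by mixing arguments}\label{sec:mixing}

\subsection{Uniformly ergodic processes}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
We check \eqref{eq:crit}. Put
\[
w_r=V_{N_r}^+-\E V_{N_r}^+,\qquad v_r=V_{N_r}^--\E V_{N_r}^+ .
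\]
These functions are uniformly bounded, $w_r$ is $\cF$-measurable and $v_r$ is $\cP$-measurable. By \eqref{eq:summable}, $w_r\circ T^q-v_r\to0$ in $L^2$ for each $q$. Hence
\[
\E w_r^2=\frac1Q\sum_{q=1}^Q\Cov(v_r,w_r\circ T^q)+o(1)\le C\bar\alpha(Q)+o(1),
\]
where the inequality is obtained by writing $v_r$ and $w_r$ as integrals of indicators of level sets. Letting $Q\to\infty$, we see that $w_r$ and $v_r$ tend to $0$ in $L^2$.

No rate is available here, so we cannot use Borel--Cantelli for $w_r$. We apply the mixing assumption to unions of exceptional events instead. For almost every $x$ and every $q$, the closed intervals with endpoints $|v_r(x)|$ and $|w_r(T^qx)|$ have summable lengths, by \eqref{eq:summable}. Lebesgue-almost every number belongs to only finitely many of them. By Fubini's theorem, almost every $c>0$ therefore satisfies
\begin{equation}\label{eq:level}
m\Bigl(\limsup_{r\to\infty}\ \bigl(\{|v_r|>c\}\mathbin\triangle T^{-q}\{|w_r|>c\}\bigr)\Bigr)=0\quad\text{for all }q\ge0 .
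\end{equation}
Fix such a $c$. For $s\ge r$, let
\[
E_{r,s}=\bigcup_{n=r}^s\{|v_n|>c\}\in\cP,\qquad F_{r,s}=\bigcup_{n=r}^s\{|w_n|>c\}\in\cF .
\]
By \eqref{eq:level}, $\sup_sm(E_{r,s}\mathbin\triangle T^{-q}F_{r,s})\to0$ as $r\to\infty$, for each $q$. Thus $m(F_{r,s})$ and $m(E_{r,s}\cap T^{-q}F_{r,s})$ both equal $m(E_{r,s})+o(1)$, uniformly in $s$. It follows that
\[
\limsup_{r\to\infty}\ \sup_{s\ge r}\ m(E_{r,s})\bigl(1-m(E_{r,s})\bigr)\le\bar\alpha(Q)
\]
for every $Q$, so the left side is $0$.

Let $0<\eta<1/3$. For large $r$, the nondecreasing sequence $s\mapsto m(E_{r,s})$ avoids $[\eta,1-\eta]$. Its first term and all its increments are at most $\sup_{n\ge r}m(|v_n|>c)$, which is less than $\eta$ for large $r$. The sequence therefore stays below $\eta$. This proves that $\limsup|v_n|\le c$ almost surely. As $c$ can be taken arbitrarily small, $v_n\to0$ almost surely, and so does $w_n$.
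\end{proof}

\subsection{The Hopf argument}

\begin{proof}[Proof of Theorem~\ref{thm:hopf}]
Write $x\approx y$ if $V_{N_r}^+(x)-V_{N_r}^+(y)\to0$. This is an equivalence relation.

If $x\sim_sy$, then $Z_k(T^jx)-Z_k(T^jy)$ and $(S_{j,k}(x)-S_{j,k}(y))/B_k$ tend to $0$ uniformly on $\Omega_N$. Hence $x\approx y$. In the same way, $x\sim_uy$ implies $V_N^-(x)-V_N^-(y)\to0$. Let $X_0$ be the set on which $V_{N_r}^+-V_{N_r}^-\to0$. It has full measure by \eqref{eq:summable}, and on $X_0$ both $\sim_s$ and $\sim_u$ imply $\approx$.

By the Hopf property, the $\approx$-class of some point $x_0$ has positive measure. This class is measurable, and it is $T$-invariant by \eqref{eq:c}. It thus has full measure. Integrating, we get $\E V_{N_r}^+-V_{N_r}^+(x_0)\to0$, and \eqref{eq:crit} follows.
\end{proof}

\section{Almost-sure limit theorems from characteristic functions}\label{sec:spectral}

In this section, a quantity is called \emph{small} if it is $O((\log N)^{-c})$ for some $c>0$ independent of $g$. A small quantity is summable along $N_r$ once $\kappa$ is large enough, and we choose $\kappa$ accordingly.

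\begin{proof}[Proof of Theorem~\ref{thm:spectral} under \textup{(S1)}]
Since $f$ may have very heavy tails, \eqref{eq:c} gives no rate in $L^2$ for $H$. We therefore work with the variant
\[
K_N^\pm=\DD_N\LL_\omega\Bigl[\rho\Bigl(\frac{S_{\pm j,k}-S_{\pm j',k}}{B_k}\Bigr)\Bigr],
\]
in which $\LL_\omega$ averages over $j'$. Note that $j'\le\omega\le j$.

\emph{Step 1: variances.} Let $Q=\lceil\exp\sqrt{\log\omega}\rceil$, and let $V$ be $G$ or $K$. We claim that $\norm{V_N^+\circ T^q-V_N^-}_2$ is small, uniformly in $q\le Q$. For $G$, this follows from Proposition~\ref{prop:sym} and (D3).

For $K$, use the Fourier representation of $\rho$. For fixed $t$ and $k$, the sum over $j$ and $j'$ is the product of
\[
\sum_{j\in J_k}\frac1je^{itS_{\pm j,k}/B_k}\qquad\text{and}\qquad\LL_\omega\bigl[e^{-itS_{\pm j',k}/B_k}\bigr].
\]
These factors are bounded by $C\log\omega$ and by $1$. By \eqref{eq:hilbert}, changing the sign changes them in $L^2$ by $O(1)$ and by $O(1/\log\omega)$ respectively. Hence $\norm{K_N^+-K_N^-}_2\le C/\log\omega$. Next, composition with $T^q$ replaces $(j,j')$ by $(j+q,j'+q)$ in $K_N^+$. The shift by $q$ moves $\LL_\omega$ by $O(\log(1+q)/\log\omega)$, which is small. Together with (D3), this proves the claim.

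Up to an additive constant, $V_N^+$ is an integral of functions $e^{itS_n}\circ T^a$ with $a,n\ge0$, against a complex measure of bounded total mass. Likewise $V_N^-$ is an integral of functions $e^{isS_p}\circ T^{-p-a'}$ with $a',p\ge0$. The frequencies $s,t$ are $O(1/B_k)$, hence at most $\epsilon_0$ for large $N$. By invariance and (S1),
\[
\Bigl|\frac1Q\sum_{q=1}^Q\Cov(V_N^-,V_N^+\circ T^q)\Bigr|\le C(\log Q)^{-\gamma}.
\]
With the claim, this shows that $\Var V_N^+$ is small. So \eqref{eq:crit} holds for $G$ and for $K$. By \eqref{eq:Sjk} and the tightness of $Z_n$, we have $\E K_N^+\to0$. Thus $K_{N_r}^+\to0$ almost surely.

\emph{Step 2: from $K$ to $H$.} Fix a point at which $K_{N_r}^+\to0$. Put $y_j=S_j-A_j$ and $\mu_n=\LL_n[\delta_{y_j}]$. Let $R_r$ be the value of $B$ at $N_r\omega_{N_r}^2$, so that $B_k\le CR_r$ on $\Omega_{N_r}$ and $R_r=N_r^{d+o(1)}$. By \eqref{eq:Sjk} and (D1),
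\[
(\mu_{N_r}\otimes\mu_{\omega_{N_r}})\{(y,y'):|y-y'|>R_r\}\to0 .
\]
There are therefore intervals $I_r$ of length $2R_r$ with $\mu_{N_r}(I_r)\to1$. The distance between $\mu_{N_r}$ and $\mu_{N_{r+1}}$ tends to $0$, so $I_r$ meets $I_{r+1}$ for all large $r$. Hence $I_r$ lies within $O(rR_r)$ of the origin, with a constant depending on the point. It follows that
\[
\mu_n\{|y|>n^{3d/2}\}\to0\quad\text{as }n\to\infty .
\]
Apply this with $n=\omega$. For large $N$ we have $B_k\ge\omega^{7d/4}$ on $\Omega_N$, because $k\ge\omega^2$. Using \eqref{eq:Sjk} again,
\[
|H_N^+-K_N^+|\le C\,\DD_N\LL_\omega\bigl[\min(1,|S_{j',k}|/B_k)\bigr]\to0 .
\]
So $H_{N_r}^+\to0$ almost surely, and Lemma~\ref{lem:crit} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral} under \textup{(S2)}]
We use (S2) with $Q=\lfloor\omega^\delta\rfloor$, and put $\theta=(\log\omega)^{-\gamma}$. All frequencies below are $O(\omega^{-2\delta})$ and all lengths are at least $\omega$, so (S2) applies for large $N$.

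Fix $(j,k)\in\Omega_N$ and $|t|\le1$, and let $z_n=1-\E e^{itS_{n,k}/B_k}$. By \eqref{eq:Sjk} and tightness, there is $\eta>0$, independent of $N,j,k,t$, such that $|z_n|\le1/2$ for $n\le\eta k$. By (S2), $z_{2n}=z_n(2-z_n)+O(\theta)$ for $n\ge\omega$. Therefore
\[
|z_n|\le\tfrac23|z_{2n}|+C\theta\qquad(\omega\le n\le\eta k).
\]
Starting from $n=j$, this can be iterated $\lfloor\log_2(\eta\omega)\rfloor$ times, which shows that $z_j$ is small. Hence $\E H_N^+=\E H_N^-$ is small, and $H_{N_r}^+\to0$ almost surely.

Now let $\widetilde G_N^+=\DD_N[g(Z_k\circ T^j+S_{j,k}/B_k)]$, and let $\widetilde G_N^-$ be the same function for the reversed system. Then $|\widetilde G_N^\pm-G_N^\pm|\le C(H_N^\pm)^{1/2}$, so this difference is small in $L^2$. The function $\widetilde G_N^+$ is an integral of functions $e^{itS_n}$, and $\widetilde G_N^-$ is an integral of functions $e^{isS_p}\circ T^{-p}$, against measures of bounded mass. By (S2), $\Cov(\widetilde G_N^-,\widetilde G_N^+)=O(\theta)$. With Proposition~\ref{prop:sym}, this shows that $\Var G_N^+$ is small. Lemma~\ref{lem:crit} applies.
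\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectral}]
Taking $n=p=q=0$ gives $\langle\ell_0,\alpha_0\rangle=1$. So $\Pi=\langle\ell_0,\cdot\rangle\alpha_0$ is the spectral projection of $\cL_0$ at $1$, and $I-\cL_0$ is invertible on $\ker\Pi$. Thus
\[
\frac1Q\sum_{q=1}^Q\cL_0^{a+q}-\Pi=\frac1Q\bigl(\cL_0^{a+1}-\cL_0^{a+Q+1}\bigr)(I-\cL_0)^{-1}(I-\Pi)
\]
has norm $O(1/Q)$, uniformly in $a$. Since $\langle\ell_0,\cL_t^n\Pi\cL_s^p\alpha_0\rangle=\E e^{itS_n}\,\E e^{isS_p}$, the left side of (S1) is $O(1/Q)$.
\end{proof}

\section{Construction of the counterexample}\label{sec:counter}

We add up coboundaries carried by Rokhlin towers, a technique familiar from \cite{BuD,Le}. Each tower is cut into many columns, and each column is given its own range of time scales. A given scale is then perturbed with small probability, although almost every point is perturbed on a long range of scales.

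\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\emph{Step 1: a lacunary sum.} Let $b=64^2$. For $p\ge1$ and $a\in\Z$, put
\[
\psi_p(a)=\sum_{i=p}^{2p-1}b^{i/2}\sin(2\pi a/b^i),\qquad\Lambda_p(n)=2\pi\sum_{i=p}^{2p-1}b^{i/2}\min(1,n/b^i).
\]
Then $|\psi_p(a+k)-\psi_p(a)|\le\Lambda_p(n)$ for $0\le k\le n$. Moreover $\Lambda_p(1)\le Cb^{-p/2}$ and $\sum_{l\ge1}\Lambda_{2^lp}(n)\le C\sqrt n$.

Fix $a$ and $i\in[p,2p)$. For at least a quarter of the $k\in[b^i,2b^i)$, the $i$-th term of $\psi_p(a+k)-\psi_p(a)$ has modulus at least $b^{i/2}/2$. The other terms add up to at most $(2+4\pi)b^{i/2}/63<b^{i/2}/4$. For these $k$,
\begin{equation}\label{eq:lower}
|\psi_p(a+k)-\psi_p(a)|\ge\sqrt k/6 .
\end{equation}
Each $i$ contributes at least $1/8$ to the sum of $1/k$. So, for every $a$, \eqref{eq:lower} holds on a set of $k\in[b^p,b^{2p}]$ whose $\LL_{b^{2p}}$-measure is at least an absolute constant $c>0$.

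\emph{Step 2: the towers.} At stage $s\ge1$, let $L=s^6$, let $p_0$ be a large integer to be chosen below, and put $p_l=2^lp_0$ for $1\le l\le L$. Let $M_s=b^{2p_L}$. Take a Rokhlin tower of height $R=2^sLM_s$ and of measure at least $1-2^{-s}$, and cut it into $L$ columns of equal measure. Define $u_s=s\psi_{p_l}(a)$ on level $a\in[0,R)$ of column $l$, and $u_s=0$ off the tower. Let $h_s=u_s\circ T-u_s$.

Since $\psi_{p_l}(0)=\psi_{p_l}(R)=0$, the function $h_s$ equals $s(\psi_{p_l}(a+1)-\psi_{p_l}(a))$ on level $a$ of column $l$, and vanishes off the tower. In particular $\norm{h_s}_\infty\le Csb^{-p_0/2}$. With $M_0=1$, choose $p_0$ so large that
\begin{equation}\label{eq:choice}
M_s>M_{s-1},\qquad\norm{h_s}_\infty\le2^{-s}/M_{s-1},\qquad b^{p_0/2}\ge\sum_{s'<s}\norm{u_{s'}}_\infty .
\end{equation}
The function $h=\sum_sh_s$ is bounded and has zero mean.

\emph{Step 3: the upper bound.} If $n\le R$, every passage through the tower that meets $x,\dots,T^{n-1}x$ contains one of the two endpoints. Each endpoint lies in a given column with probability at most $1/L$. Hence
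\[
\Bigl\|\max_{k\le n}|S_kh_s|\Bigr\|_2\le2s\Bigl(\frac1L\sum_{l=1}^L\Lambda_{p_l}(n)^2\Bigr)^{1/2}\le Cs\sqrt{n/L}=Cs^{-2}\sqrt n .
\]
If $n>R$, the same bound follows from $|S_kh_s|\le2\norm{u_s}_\infty\le Cs\sqrt{M_s}$. For each fixed $s$ the sums $S_kh_s$ are bounded. Dominated convergence in $s$ now gives $\norm{\max_{k\le n}|S_kh|}_2=o(\sqrt n)$.

\emph{Step 4: the lower bound.} By Borel--Cantelli, almost every $x$ lies, for all large $s$, on a level $a<R-M_s$ of some column $l$ of the $s$-th tower. For $b^{p_0}\le k\le M_s$, we then have $S_kh_s(x)=s(\psi_{p_l}(a+k)-\psi_{p_l}(a))$, while \eqref{eq:choice} gives
\[
|S_kh-S_kh_s|\le2\sqrt k+1\le3\sqrt k .
\]
By Step 1, with $N=b^{2p_l}$,
\[
\LL_N\bigl\{k:|S_kh(x)|\ge(s/6-3)\sqrt k\bigr\}\ge c .
\]
Since $s$ is arbitrarily large, the logarithmic empirical measures at $x$ are not tight.
\end{proof}

\end{document}
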